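\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\GL{\mathrm{GL}}
\newcommand\C{\mathrm{C}}
\newcommand\FF{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Counting vertex stabilizers and overlattices]{Counting vertex stabilizers of half-arc-transitive actions and overlattices of tree lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for each fixed valency, only $n^{O(\log n)}$ groups of order at most $n$ are vertex stabilizers of vertex-transitive actions on connected graphs. This growth type is attained by half-arc-transitive actions of every even valency at least $4$, and in valency $4$ the number of such stabilizers of order $2^m$ is $2^{m^2/10+O(m)}$. The method also applies to the question of Bass and Lubotzky on the number of overlattices of a uniform tree lattice. We lower the general upper bound from $n^{O(\log^2n)}$ to the best possible form $n^{O(\log n)}$. For the free group of rank $r$ on its Cayley tree we determine the number of overlattices without inversions up to a polynomial factor: it is $n^{(r-2)\log_2n+O(1)}$ if $r\geqslant3$ and $n^{(\log_2n)/10+O(1)}$ if $r=2$.
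\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are simple and locally finite, groups act on the right, and logarithms are to base $2$. A group $G$ of automorphisms of a graph is \emph{half-arc-transitive} if it has one orbit on vertices, one orbit on edges and two orbits on arcs. Implied constants may depend on the valency or on the lattice under consideration, but not on $n$ or $m$.

A basic problem on such actions is to say which finite groups arise as vertex stabilizers. For valency $4$, Maru\v{s}i\v{c} and Nedela~\cite{MN} showed that they are the \emph{concentric} groups, first studied by Glauberman~\cite{Glauberman}. These are the groups $\langle a_1,\dots,a_m\rangle$ in which each $\langle a_i,\dots,a_j\rangle$ has order $2^{j-i+1}$ and $a_i\mapsto a_{i+1}$ extends to an isomorphism from $\langle a_1,\dots,a_{m-1}\rangle$ to $\langle a_2,\dots,a_m\rangle$. Their isomorphism types were listed in~\cite{MN} up to order $2^8$, where there are at most four of each order. Following~\cite{Xia}, Spiga and Xia~\cite{SX} realized all groups on this list, and two infinite nonabelian families, in full automorphism groups of graphs.

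For general valency no description of the stabilizers is available. One may therefore ask how large this class of groups is. By Higman~\cite{Higman} and Pyber~\cite{Pyber}, the number of all groups of order at most $n$ is $n^{\Theta(\log^2n)}$. Our first result shows that vertex stabilizers are far fewer, and gives their growth type.

Let $v_d(n)$ be the number of isomorphism types of groups of order at most $n$ that are the vertex stabilizer of a vertex-transitive group of automorphisms of a connected graph of valency $d$. Define $e_d(n)$ in the same way for groups that are both vertex-transitive and edge-transitive, and $h_d(n)$ for half-arc-transitive groups of finite graphs. Thus $h_d(n)\leqslant e_d(n)\leqslant v_d(n)$.

\begin{theorem}\label{ThmStabilizer}
Let $d\geqslant3$. Then the following hold:
\begin{enumerate}[{\rm (a)}]
\item $\log v_d(n)\leqslant(d-1)\log^2n+O(\log n)$;
\item $\log e_d(n)\leqslant(\log d)\log^2n+O(\log n)$;
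\item if $d$ is even and $p$ is a prime dividing $d/2$, then
\[
\log h_d(n)\geqslant\frac{\log^2n}{10\log p}-O(\log n);
\]
\item if $d=2^{c+1}$, then $\log h_d(n)\geqslant(c/10-1)\log^2n-O(\log n)$.
\end{enumerate}
In particular, $h_d(n)=n^{\Theta(\log n)}$ for every even $d\geqslant4$.
\end{theorem}

Part~(d) shows that the factor $\log d$ in part~(b) has the right order of magnitude. In valency $4$ we obtain the exact constant.

\begin{theorem}\label{ThmConcentric}
The number of isomorphism types of concentric groups of order $2^m$ is $2^{m^2/10+O(m)}$.
\end{theorem}

A closely related counting problem has been open in the theory of tree lattices. A \emph{uniform lattice} of a connected graph $\Gamma$ is a subgroup $\Lambda$ of $\Aut(\Gamma)$ with finite vertex stabilizers and finitely many orbits on vertices. An \emph{overlattice} of $\Lambda$ is a subgroup of $\Aut(\Gamma)$ containing $\Lambda$ with finite index. When $\Gamma$ is a tree, there are finitely many overlattices of each index, but the indices may be unbounded~\cite{BK}. Bass and Lubotzky~\cite{BL} asked for the asymptotic behavior of the number of overlattices of index $n$; see the introduction of~\cite{Lim}.

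Lim~\cite{Lim} proved the upper bound $n^{O(\log^2n)}$ by counting all groups of the relevant orders, and gave particular lattices with growth of type $n^{\log n}$. Lim and Thomas~\cite{LT} extended the upper bound to polyhedral complexes. The next theorem closes the gap between the two growth types. It covers locally finite polyhedral complexes as well, by passing to the $1$-skeleton of the barycentric subdivision.

\begin{theorem}\label{ThmLattice}
A uniform lattice of a connected graph has at most $n^{O(\log n)}$ overlattices of index at most $n$.
\end{theorem}

For the most basic tree lattices we answer the question up to a polynomial factor. Let $\Lambda_r$ be the free group of rank $r$, acting on its Cayley tree of valency $2r$. Let $u_r(n)$ be the number of overlattices of $\Lambda_r$ of index at most $n$ that invert no edge. (Inversions are also excluded in~\cite{Lim}.)

\begin{theorem}\label{ThmFree}
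We have $\log u_r(n)=\gamma_r\log^2n+O(\log n)$, where
\[
\gamma_2=\frac1{10}\qquad\text{and}\qquad\gamma_r=r-2\ \text{ for }r\geqslant3.
\]
The same estimate holds for overlattices of index exactly $n$ if $n$ is a power of $2$.
\end{theorem}

The upper bounds use the fact that a vertex stabilizer is a self-similar group. Self-similar groups and their wreath recursions are standard~\cite{Nekrashevych}, and their connection with commensurators of tree lattices is known from~\cite{MNS,GM}. Our device is to choose a wreath recursion at random. A recursion has only one solution, so a lower bound on the probability of obtaining each group is an upper bound on the number of groups. The proofs do not use the classification of finite simple groups.

Section~\ref{sec:upper} contains this argument and the proof of Theorem~\ref{ThmLattice}. In Section~\ref{sec:examples} we construct the examples needed for the lower bounds. The remaining theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} records what is left open.

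\section{Upper bounds and the proof of Theorem~\ref{ThmLattice}}\label{sec:upper}

\subsection{Self-similar groups}
Let $\Omega$ be a finite set and let $\Omega^*$ be the set of strings over $\Omega$. Suppose that a group $H$ acts on $\Omega$ and that we are given elements $h|_\omega\in H$, called \emph{sections}, such that
\begin{equation}\label{EqnCocycle}
(gh)|_\omega=g|_\omega\,h|_{\omega^g}\qquad\text{for all }g,h\in H\text{ and }\omega\in\Omega.
\end{equation}
Then $H$ acts on $\Omega^*$ by the rule $(\omega w)^h=\omega^hw^{h|_\omega}$. If this action is faithful, we identify $H$ with its image and call it a \emph{self-similar group} over $\Omega$. Self-similar groups will be counted as subgroups of $\Sym(\Omega^*)$; such a subgroup determines its sections. The group induced on $\Omega$ is the \emph{local group} of $H$.

Let $K$ be the kernel of $H$ on $\Omega$. By~\eqref{EqnCocycle}, each map $g\mapsto g|_\omega$ is a homomorphism on $K$, and
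\begin{equation}\label{EqnConjugate}
g|_{\omega^x}=(x|_\omega)^{-1}\,(xgx^{-1})|_\omega\;x|_\omega\qquad\text{for all }g\in K\text{ and }x\in H.
\end{equation}

\begin{lemma}\label{LemSelfSimilar}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph, with finite vertex stabilizer $H=G_\alpha$. Let $\Omega$ be an $H$-invariant set of neighbors of $\alpha$ such that every edge is a $G$-image of $\{\alpha,\omega\}$ for some $\omega\in\Omega$. Choose $\tau_\omega\in G$ with $\alpha^{\tau_\omega}=\omega$. Then $H$ is self-similar over $\Omega$, with sections $h|_\omega=\tau_\omega h\tau_{\omega^h}^{-1}$.
\end{lemma}

\begin{proof}
These elements lie in $H$ and satisfy~\eqref{EqnCocycle}. The kernel $N$ of $H$ on $\Omega^*$ fixes $\Omega$ pointwise and is closed under sections. Hence $\tau_\omega N\tau_\omega^{-1}\leqslant N$, with equality as $N$ is finite. The group generated by $H$ and the $\tau_\omega$ moves $\alpha$ to each of its neighbors, so it equals $G$ by connectedness. Thus $N$ is normal in $G$ and fixes a vertex, whence $N=1$.
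\end{proof}

A \emph{recursion} in $k$ variables consists of permutations $\pi_i$ of $\Omega$ and elements $w_{i,\omega}$ of the free group $F$ of rank $k$, for $1\leqslant i\leqslant k$ and $\omega\in\Omega$. A tuple $(g_1,\dots,g_k)$ in a self-similar group \emph{satisfies} it if $g_i$ induces $\pi_i$ on $\Omega$ and $g_i|_\omega=w_{i,\omega}(g_1,\dots,g_k)$ for all $i$ and $\omega$.

\begin{lemma}\label{LemMass}
Let $\mathcal{T}$ be a set of $k$-tuples, each lying in some self-similar group over $\Omega$. Suppose that a recursion can be chosen at random so that each member of $\mathcal{T}$ satisfies it with probability at least $\varepsilon$. Then $|\mathcal{T}|\leqslant1/\varepsilon$.
\end{lemma}

\begin{proof}
A recursion determines the action of the $g_i$ on strings of length $\ell+1$ from their action on strings of length $\ell$. So at most one tuple satisfies it, and the events in question are disjoint.
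\end{proof}

\subsection{Random words}
Fix $n$, and let $E$ be a finitely generated subgroup of $F$. The subgroups of $E$ of index at most $n$ intersect in a normal subgroup $E_n$ of finite index. A \emph{random word in $E$} is a uniformly chosen element of a fixed transversal of $E_n$ in $E$. Its distribution depends only on $E$ and $n$. Nevertheless, \emph{under every homomorphism from $F$ to a group of order at most $n$, its value is uniformly distributed on the image of $E$}, since the kernel contains $E_n$.

To \emph{guess} an element is to choose a new random word for it, in $F$ unless stated otherwise. The guess is \emph{correct} for a given tuple if the word, evaluated at that tuple, equals the element. We also use the following fact, which holds because a proper subgroup contains at most half of the elements of a group.
\begin{enumerate}
\item[$(*)$] If $Y$ is finite, $Y_0\leqslant Y$ and $|Y:Y_0|\leqslant2^\ell$, then $\ell$ independent uniform elements of $Y$ generate $Y$ together with $Y_0$ with probability at least $2^{-\ell}$.
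\end{enumerate}

\begin{proposition}\label{PrpGeneral}
Let $P\leqslant\Sym(\Omega)$ have $s$ orbits, and let $\pi_1,\dots,\pi_j\in P$ generate a subgroup with the same orbits. Then the number of self-similar groups of order at most $n$ with local group $P$ is at most $2^{(s+j-1)\log^2n+O(\log n)}$.
\end{proposition}

\begin{proof}
At the cost of a factor $n$, we may count only the groups $H$ of order exactly $n$. Put $k=\lceil\log n\rceil$ and let $K$ be the kernel of $H$ on $\Omega$. Consider the tuples formed by generators $g_1,\dots,g_k$ of $K$ and, for each $\pi\in P$, an element $x_\pi\in H$ inducing $\pi$. Each such tuple generates $H$. By~$(*)$, each $H$ has at least $(n/(2|P|))^k$ of them.

Fix a set $\Delta$ of orbit representatives of $P$, and guess the following:
\begin{enumerate}[{\rm (i)}]
\item $x_\pi|_\omega$ for all $\pi\in P$ and $\omega\in\Omega$;
\item $g_i|_\omega$ for $1\leqslant i\leqslant k$ and $\omega\in\Delta$;
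\item $x_{\pi_\ell}g_ix_{\pi_\ell}^{-1}$ for $1\leqslant i\leqslant k$ and $1\leqslant\ell\leqslant j$, using random words in the variables for $g_1,\dots,g_k$ only.
\end{enumerate}
For each of our tuples, all guesses are correct with probability at least $n^{-|P||\Omega|-(s+j)k}$.

These words yield a recursion as follows. Every point of $\Omega$ has the form $\omega^x$, where $\omega\in\Delta$ and $x$ is a product of the $x_{\pi_\ell}$, and we fix such expressions in advance. Repeated substitution in~(iii) writes $xg_ix^{-1}$ as a word in $g_1,\dots,g_k$, and then~(ii) gives a word for $(xg_ix^{-1})|_\omega$. From~(i) and~\eqref{EqnCocycle} we get a word for $x|_\omega$. Now~\eqref{EqnConjugate} gives a word for $g_i|_{\omega^x}$.

A tuple for which all guesses are correct satisfies this recursion. By Lemma~\ref{LemMass}, the number of groups is at most $n^{|P||\Omega|+(s+j)k}(2|P|/n)^k$, as required.
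\end{proof}

Theorem~\ref{ThmFree} needs a better estimate for one local group. Here we use the fact that a $2$-group with many generators has few commutators.

\begin{proposition}\label{PrpTransposition}
Let $\Omega=\{1,\dots,r\}$ with $r\geqslant3$. There are at most $2^{(r-2)\log^2n+O(\log n)}$ self-similar groups $H$ of order at most $n$ with local group $\langle(1,2)\rangle$ such that every map $h\mapsto h|_\omega$ is injective.
\end{proposition}

\begin{proof}
Such a group $H$ embeds in an iterated wreath product of copies of its local group, so it is a $2$-group. We may assume that $|H|>2$. Let $B$ be the kernel of $H$ on $\Omega$. For each $\omega\in\Omega$, the set $B_\omega=\{h|_\omega\mid h\in B\}$ is a subgroup isomorphic to $B$. If all $B_\omega$ were equal to $B$, then $B$ would act trivially on $\Omega^*$. Hence $H$ has a subgroup $M\neq B$ of index $2$ with $M\cong B$. Put $C=B_1$, and let $\varphi\colon B\to C$ be the isomorphism $h\mapsto h|_1$. With $\Phi$ denoting the Frattini subgroup, write
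\[
|H|=2^m,\qquad|\Phi(H)|=2^e,\qquad|\Phi(B)|=|\Phi(C)|=|\Phi(M)|=2^f.
\]
There are $O(\log^3n)$ triples $(m,e,f)$, so we fix one. Put $k=m-e-2$.

Consider the tuples $(x,y,g_1,\dots,g_k)$ in which $x\in M\setminus B$, $y\in B\setminus M$, and $g_1,\dots,g_k$ generate $B\cap M$ modulo $\Phi(H)$. They generate $H$, and by~$(*)$ each $H$ has at least $2^{(m-3)k}$ of them. Let $c_i=g_i^{-1}xg_ix^{-1}$. As $x$ and $g_i$ lie in $M$, we have $c_i\in\Phi(M)$. Both $\Phi(M)^\varphi$ and $\Phi(C)=\Phi(B)^\varphi$ are subgroups of index $2^{e-f}$ in $\Phi(H)^\varphi$.

We make the following random choices in turn. Each probability refers to a fixed tuple and is conditional on the success of the earlier steps.
\begin{enumerate}[{\rm (i)}]
\item Guess all sections of $x$ and $y$, and guess $g_i|_\omega$ for all $i$ and all $\omega\neq2$. This succeeds with probability $2^{-2rm-(r-1)mk}$.
\item Choose uniformly a subgroup $E_0$ of index $2$ in the free group $F$ of rank $k+2$. It is the preimage of $C$ with probability at least $2^{-m}$. The squares of the elements of $E_0$ then generate a subgroup of finite index in $F$ with image $\Phi(C)$.
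\item Let $E_1$ be generated by this subgroup and $e-f$ random words in $F$. By~$(*)$, its image is $\Phi(H)^\varphi$ with probability at least $2^{-(m-e+1)(e-f)}$.
\item Let $E_2$ be generated by $f$ random words in $E_1$. By~$(*)$, its image is $\Phi(M)^\varphi$ with probability at least $2^{-(e-f+1)f}$.
\item Guess $c_1^\varphi,\dots,c_k^\varphi$ by random words in $E_2$. This succeeds with probability $2^{-fk}$.
\end{enumerate}
By~\eqref{EqnConjugate}, $g_i|_2=(x|_1)^{-1}\,g_i|_1\,c_i^\varphi\,x|_1$. Thus our words yield a recursion, which the tuple satisfies when all steps succeed. Apply Lemma~\ref{LemMass} and divide by the number of tuples for each group. Up to a term $O(m)$, the logarithm of the number of groups is at most
\begin{align*}
&(r-2)mk+(m-e)(e-f)+(e-f)f+fk\\
&\qquad\leqslant(r-2)m(m-e)+(m-e)e+e^2/4\\
&\qquad=(r-2)m^2-(r-3)me-3e^2/4,
\end{align*}
and this is at most $(r-2)m^2$.
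\end{proof}

The same counting argument works without vertex-transitivity.

\begin{proof}[Proof of Theorem~$\ref{ThmLattice}$]
Let $\Lambda$ be a uniform lattice of $\Gamma$, and let $\alpha=\alpha_1,\dots,\alpha_q$ represent its orbits on vertices. For each vertex $\beta$, fix $\ell(\beta)$ and $\lambda_\beta\in\Lambda$ such that $\lambda_\beta$ maps $\alpha_{\ell(\beta)}$ to $\beta$. Choose an integer $\rho$ such that every vertex is within distance $\rho$ of $\alpha^\Lambda$. Let $\Delta$ be the ball of radius $2\rho+1$ about $\alpha$, and put $\Omega=\Delta\cap\alpha^\Lambda$.

Let $G$ be an overlattice of index at most $n$. Then $|G_\alpha|\leqslant N$, where $N=n|\Lambda_\alpha|$. Put $k=\lceil\log N\rceil$ and $I=\{\ell\mid\alpha_\ell\in\alpha^G\}$. Attach to $G$ a tuple consisting of generators $g_1,\dots,g_k$ of $G_\alpha$ and elements $x_\ell\in G$ with $\alpha^{x_\ell}=\alpha_\ell$ for $\ell\in I$. The tuple and $\Lambda$ generate $G$. There are only $2^{O(k)}$ possibilities for $I$ and for the restrictions to $\Delta$ of the entries of the tuple, so we fix these data.

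For each entry $g$ and each $\omega\in\Omega$, the vertex $\beta=\omega^g$ is now fixed, and $\lambda_\omega g\lambda_\beta^{-1}x_{\ell(\beta)}^{-1}\in G_\alpha$. Guess these elements by random words $w_{g,\omega}$ in $k$ variables, defined with $N$ in place of $n$. With probability at least $N^{-(k+q)|\Omega|}$, the tuple satisfies all the equations
\begin{equation}\label{EqnLattice}
g=\lambda_\omega^{-1}\,w_{g,\omega}(g_1,\dots,g_k)\,x_{\ell(\beta)}\,\lambda_\beta.
\end{equation}

We claim that at most one of our tuples satisfies a given system~\eqref{EqnLattice}. Suppose that two solutions agree entrywise on the ball of radius $R\geqslant2\rho+1$ about $\alpha$. The $g_i$ preserve this ball, so corresponding words in them agree on it. By~\eqref{EqnLattice}, the two solutions agree on the ball of radius $R$ about each $\omega\in\Omega$. Take a vertex $\delta$ at distance $R+1$ from $\alpha$. On a shortest path from $\alpha$ to $\delta$, the vertex at distance $\rho+1$ from $\alpha$ is within distance $\rho$ of some $\omega\in\alpha^\Lambda$. Then $\omega\in\Omega$, and $\delta$ is within distance $R$ of $\omega$. So the solutions agree on the ball of radius $R+1$, and the claim follows by induction.

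Hence the events for different tuples are disjoint, and the number of overlattices is at most $2^{O(k)}N^{(k+q)|\Omega|}=n^{O(\log n)}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The groups $H(f)$}\label{ExGroups}
Let $p$ be a prime, let $0\leqslant k\leqslant m/3$, and put $z=m-2k$. Let $U$ and $V$ be vector spaces over $\FF_p$ with bases $u_0,\dots,u_{k-1}$ and $v_0,\dots,v_{k-1}$, and let $Z$ be the space of polynomials in $\FF_p[t]$ of degree less than $z$. Take a sequence $f=(f_0,\dots,f_{k-1})$ of polynomials with $\deg f_s<z-s$, and define a bilinear map $U\times V\to Z$ by
\begin{equation}\label{EqnBracket}
[u_i,v_j]=
\begin{cases}
t^if_{i+j}&\text{if }i+j<k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $H(f)$ be the set $U\times V\times Z$ with multiplication
\[
(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+[u,v']).
\]
This is a group of order $p^m$ in which $Z$ is central and~\eqref{EqnBracket} gives the commutators. Name its generators
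\[
(a_1,\dots,a_m)=(u_0,\dots,u_{k-1},\,1,t,\dots,t^{z-1},\,v_{k-1},\dots,v_0).
\]
Every element is uniquely a product $a_1^{e_1}\cdots a_m^{e_m}$ with $0\leqslant e_i<p$, and $|\langle a_i,\dots,a_j\rangle|=p^{j-i+1}$.

Put $B=\langle a_1,\dots,a_{m-1}\rangle$ and $C=\langle a_2,\dots,a_m\rangle$. Two generators commute if their subscripts differ by less than $m-k$. The other pairs of generators of $B$ are the pairs $(u_i,v_j)$ with $i+j<k$ and $j\geqslant1$. Raising subscripts by one sends such a pair to $(u_{i+1},v_{j-1})$. It sends their commutator $t^if_{i+j}$, which has degree less than $z-1$, to $t^{i+1}f_{i+j}$. Hence $a_i\mapsto a_{i+1}$ extends to an isomorphism $\varphi\colon B\to C$. The normal form shows that $\varphi$ leaves no nontrivial subgroup of $B$ invariant.

In particular, $H(f)$ is concentric if $p=2$. These are the presentations of Maru\v{s}i\v{c} and Nedela, who proved the converse.

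\begin{theorem}[{\cite[Theorem~5.5]{MN}}]\label{ThmMN}
Let $\langle a_1,\dots,a_m\rangle$ be concentric with $m\geqslant3$. Then there is an integer $k$ with $0\leqslant k\leqslant m/3$ such that, for $i<j$, the commutator $[a_i,a_j]$ is trivial if $j-i<m-k$ and lies in $\langle a_{i+k},\dots,a_{j-k}\rangle$ otherwise.
\end{theorem}

Since the commutator relations are preserved by the shift, it follows that every concentric group, with its given generators, is some $H(f)$ with $p=2$. For given $m$ and $k$, the number of sequences $f$ is $p^{N(m,k)}$, where
\begin{equation}\label{EqnCount}
N(m,k)=\sum_{s=0}^{k-1}(m-2k-s)=k\Bigl(m+\frac12\Bigr)-\frac{5k^2}2\leqslant\frac1{10}\Bigl(m+\frac12\Bigr)^2.
\end{equation}

\subsection{A family with few isomorphisms}
Different sequences $f$ can give isomorphic groups. To control this, let $m\geqslant50$ and $k=\lfloor m/5\rfloor$, so that $k\geqslant10$ and $3k\leqslant z\leqslant3k+4$. Let $\mathcal{F}$ be the set of sequences $f$ with
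\[
f_{k-1}=1,\qquad f_{k-2}=t^k,\qquad f_{k-3}=t^{2k-1},\qquad f_{k-4}=t^{z-k+3}.
\]
By~\eqref{EqnCount}, $|\mathcal{F}|=p^{m^2/10+O(m)}$. For $f\in\mathcal{F}$, the commutators $[u_i,v_j]$ with $k-4\leqslant i+j<k$ do not depend on $f$, and they include all the monomials $1,t,\dots,t^{z-1}$. In particular, $H(f)'=Z$.

\begin{proposition}\label{PrpDistinct}
A given group $H$ is isomorphic to $H(f)$ for at most $2(p+1)^2p^{10k}$ members $f$ of $\mathcal{F}$. Consequently, the groups $H(f)$ of order $p^m$ have at least $p^{m^2/10-O(m)}$ isomorphism types.
\end{proposition}

\begin{proof}
We may assume that $H\cong H(f)$ for some $f\in\mathcal{F}$. Commutation induces an alternating bilinear map from $H/H'$ to $H'$, and orthogonality will refer to this map. Call a basis $(u_i,v_j)$ of $H/H'$ a \emph{frame} if it is the image of the standard basis under an isomorphism $H(f)\to H$ for some $f\in\mathcal{F}$. The commutators $[u_i,v_j]$ with $i+j\geqslant k-4$ determine the identification of $H'$ with $Z$. Thus a frame determines $f$, and it suffices to count frames. Given a frame, put
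\[
U_i=\langle u_i,\dots,u_{k-1}\rangle\qquad\text{and}\qquad V_i=\langle v_i,\dots,v_{k-1}\rangle,
\]
with $U_i=V_i=0$ for $i\geqslant k$.

\medskip\noindent\textbf{Step 1.} \emph{There are at most $2(p+1)^2$ possibilities for the two flags $(U_i)$ and $(V_i)$.}

By~\eqref{EqnBracket}, $U_i^\perp=U_0\oplus V_{k-i}$. Let $2\leqslant i\leqslant k$, and consider an element
\[
w=\sum_{\ell<i}b_\ell u_\ell+\sum_{\ell\geqslant k-i}c_\ell v_\ell
\]
of $U_i^\perp/U_i$. Call $\dim[w,U_i^\perp]$ its rank. If the least $\ell$ with $b_\ell\neq0$ is at most $i-2$, then
\[
[w,v_{k-1-\ell}]=b_\ell t^\ell\quad\text{and}\quad[w,v_{k-2-\ell}]=b_\ell t^{k+\ell}+b_{\ell+1}t^{\ell+1}
\]
are linearly independent. If the least $\ell$ with $c_\ell\neq0$ is at most $k-2$, then so are
\[
[u_{k-1-\ell},w]=c_\ell t^{k-1-\ell}\quad\text{and}\quad[u_{k-2-\ell},w]=c_\ell t^{2k-2-\ell}+c_{\ell+1}t^{k-2-\ell}.
\]
In the remaining case $w=bu_{i-1}+cv_{k-1}$, and $[w,U_i^\perp]$ is spanned by $bt^{i-1}$ and $ct^0$. So the elements of rank $1$ are exactly the nonzero multiples of $u_{i-1}$ and of $v_{k-1}$.

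Taking $i=k$, we see that $H$ determines the pair $\{U_{k-1},V_{k-1}\}$, which can be ordered in two ways. For $i\geqslant2$, the spaces $U_i$ and $V_{k-1}$ then determine $U_{i-1}$. Finally, $U_0/U_1$ is one of the $p+1$ lines in the plane $U_1^\perp/U_1$. The same calculation shows that the elements of rank $1$ in $V_i^\perp/V_i$ are the nonzero multiples of $v_{i-1}$ and of $u_{k-1}$ for $i\geqslant2$. So there are also at most $p+1$ choices for $(V_i)$.

\medskip\noindent\textbf{Step 2.} \emph{A frame is determined by its flags, the vectors $u_0$ and $v_0$, and the cosets $u_i+U_{i+4}$ and $v_i+V_{i+4}$ for $0\leqslant i<k$.}

Let $(u_i,v_j)$ and $(u_i',v_j')$ be frames with the same such data, belonging to $f$ and $f'$. As $[U_i,V_j]=0$ for $i+j\geqslant k$, we have $[u_i,v_j]=[u_i',v_j']$ for $i+j\geqslant k-4$. So both frames identify $H'$ with $Z$ in the same way.

Suppose that, for some $\ell$ with $4\leqslant\ell<k$, we have $u_i'\equiv u_i$ modulo $U_{i+\ell}$ and $v_i'\equiv v_i$ modulo $V_{i+\ell}$ for all $i$. Put $s=k-1-\ell$, and for $0\leqslant i\leqslant s$ write
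\[
u_i'\equiv u_i+b_iu_{i+\ell}\pmod{U_{i+\ell+1}},\qquad v_i'\equiv v_i+c_iv_{i+\ell}\pmod{V_{i+\ell+1}}.
\]
Computing $[u_i',v_{s-i}']$ gives $t^if_s'=t^if_s+b_it^{i+\ell}+c_{s-i}t^i$, that is,
\[
f_s'-f_s=b_it^\ell+c_{s-i}\qquad\text{for }0\leqslant i\leqslant s.
\]
Hence all $b_i$ are equal and all $c_i$ are equal. Since $u_0'=u_0$ and $v_0'=v_0$, they all vanish. The congruences therefore hold with $\ell+1$ in place of $\ell$, and by induction the frames coincide.

\medskip
For given flags there are at most $p^{2k}p^{8k}$ choices for the data in Step~2. Together with Step~1, this proves the proposition.
\end{proof}

\subsection{Actions on graphs}\label{ExActions}
Let $H$ be a finite group, and let $\varphi\colon B\to C$ be an isomorphism between proper subgroups of $H$ that leaves no nontrivial subgroup of $B$ invariant. We use Bass--Serre theory as in~\cite{Serre}.

\begin{lemma}\label{LemFinite}
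The group $H$ is the vertex stabilizer of a half-arc-transitive group of automorphisms of a finite connected graph of valency $2|H:B|$.
\end{lemma}

\begin{proof}
The group $G=\langle H,\tau\mid\tau^{-1}b\tau=b^\varphi\text{ for }b\in B\rangle$ acts half-arc-transitively on a tree of valency $2|H:B|$ with vertex stabilizer $H$. The kernel is a $\varphi$-invariant subgroup of $B$, so it is trivial. As $G$ is virtually free, it is residually finite. Thus $G$ has a normal subgroup $N$ of finite index whose nonidentity elements move every vertex by distance at least $3$. The tree covers its quotient by $N$, which is a finite simple graph. The group $G/N$ acts on it faithfully and half-arc-transitively, with vertex stabilizer isomorphic to $H$.
\end{proof}

\begin{lemma}\label{LemOverlattice}
Suppose that $|H:B|=2$. Let $r\geqslant2$, let $\mu_3,\dots,\mu_r\in\Aut(H)$, and let
\[
G=\langle H,\tau,\sigma_3,\dots,\sigma_r\mid\tau^{-1}b\tau=b^\varphi,\ \sigma_j^{-1}h\sigma_j=h^{\mu_j}\rangle,
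\]
where $b$ runs over $B$, $h$ over $H$, and $3\leqslant j\leqslant r$. Then the Bass--Serre tree of $G$ can be identified with the Cayley tree of $\Lambda_r$ so that $G$ is an overlattice of $\Lambda_r$ of index $|H|$, without inversions, in which the vertex $1$ has stabilizer $H$.
\end{lemma}

\begin{proof}
The tree has valency $4+2(r-2)=2r$, and $G$ acts on it faithfully, vertex-transitively and without inversions. Take $a\in H\setminus B$ and $a'\in H\setminus C$. As in~\cite[Subsection~3.2]{SX}, let $H$ act on itself by right multiplication, and let $\tau$ act by $b\mapsto b^\varphi$ and $ab\mapsto a'b^\varphi$ for $b\in B$. Let $\sigma_j$ act as $\mu_j$. The defining relations hold, so $G$ acts on the set $H$.

The stabilizer $\Lambda$ of the identity in this action satisfies $G=H\Lambda$ and $H\cap\Lambda=1$. Hence $\Lambda$ is regular on the vertices of the tree and inverts no edge. The quotient by $\Lambda$ is a bouquet of $r$ loops, so $\Lambda$ is free of rank $r$ and the tree is its Cayley tree.
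\end{proof}

\section{Proofs of Theorems~\ref{ThmStabilizer}, \ref{ThmConcentric} and~\ref{ThmFree}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{ThmStabilizer}$]
For part~(a), apply Lemma~\ref{LemSelfSimilar} with $\Omega$ the whole neighborhood. If the local group has $s$ orbits, then we can merge orbits one generator at a time. So Proposition~\ref{PrpGeneral} applies with $j\leqslant d-s$.

For part~(b), let $\Omega$ be a single orbit of the stabilizer on the neighborhood, so that the local group $P$ is transitive. It suffices to recall why $P$ has a transitive subgroup with at most $\log|\Omega|$ generators. Let $Q\leqslant P$ be intransitive. A uniform element of $P$ stabilizes a $Q$-orbit $\Delta$ with probability at most $|\Delta|/|\Omega|$, so on average it stabilizes at most one $Q$-orbit. Since the identity stabilizes at least two, some $\pi\in P$ stabilizes none. Then $\langle Q,\pi\rangle$ has at most half as many orbits as $Q$. Thus Proposition~\ref{PrpGeneral} applies with $s=1$ and $j\leqslant\log d$.

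For part~(c), apply Lemma~\ref{LemFinite} to $H(f)\times\C_{d/(2p)}$, with $B$, $C$ and $\varphi$ as in Subsection~\ref{ExGroups}. By the Krull--Schmidt theorem, nonisomorphic groups $H(f)$ give nonisomorphic products. Now use Proposition~\ref{PrpDistinct} with $m=\log n/\log p-O(1)$.

For part~(d), repeat the construction of Subsection~\ref{ExGroups} with each $\langle a_i\rangle$ replaced by a copy of $W=\FF_2^c$. Thus $U=V=W^k$, the space $Z$ consists of polynomials with coefficients in $W$, and $f_s$ is a bilinear map from $W\times W$ to the polynomials of degree less than $z-s$. By the same verification, the shift is an isomorphism between two subgroups of index $2^c$ with no nontrivial invariant subgroup. So Lemma~\ref{LemFinite} gives valency $2^{c+1}$. For $k=\lfloor m/5\rfloor$ there are $2^{c^3m^2/10+O(m)}$ sequences $f$. Each is determined by a group of order $2^{cm}$ together with a tuple of $cm$ generators, and a group has at most $2^{c^2m^2}$ such tuples. This leaves at least $2^{(c/10-1)(cm)^2-O(m)}$ isomorphism types. Take $m=\lfloor(\log n)/c\rfloor$.
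\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmConcentric}$]
The upper bound follows from Theorem~\ref{ThmMN} and~\eqref{EqnCount}, summed over $k$. The lower bound is Proposition~\ref{PrpDistinct} with $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmFree}$]
Write $\Lambda=\Lambda_r$, with free basis $\Omega$. The Cayley tree has vertex set $\Lambda$ and edges $\{\lambda,\omega\lambda\}$ for $\omega\in\Omega$, and $\Lambda$ acts by right multiplication.

We begin with the upper bounds. An overlattice $G$ without inversions preserves an orientation of the tree. As this orientation is $\Lambda$-invariant, the out-neighbors of $1$ form one of the $2^r$ bases obtained from $\Omega$ by inverting some elements. At the cost of a factor $2^r$, we may therefore assume that $\Omega$ is invariant under $H=G_1$.

We have $G=H\Lambda$ and $|G:\Lambda|=|H|$. For $h\in H$ and $\lambda\in\Lambda$, write $\lambda h=h|_\lambda\,\lambda^h$, where $h|_\lambda\in H$ and $\lambda^h\in\Lambda$ is the image of the vertex $\lambda$ under $h$. Then
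\begin{equation}\label{EqnFree}
h|_{\lambda\mu}=(h|_\mu)|_\lambda\qquad\text{and}\qquad(\lambda\mu)^h=\lambda^{h|_\mu}\mu^h.
\end{equation}
By Lemma~\ref{LemSelfSimilar} with $\tau_\omega=\omega$, the group $H$ is self-similar over $\Omega$. By~\eqref{EqnFree}, the map $h\mapsto h|_\omega$ is a permutation of $H$ with inverse $h\mapsto h|_{\omega^{-1}}$, and $(\omega^{-1})^h=(\omega^{h|_{\omega^{-1}}})^{-1}$. So~\eqref{EqnFree} recovers the action of $H$ on the whole tree from the self-similar group. Hence distinct overlattices give distinct self-similar groups, and it remains to count the latter. We may assume that $H\neq1$, so the local group $P$ is nontrivial.

\medskip\noindent\textbf{Case 1.} $r\geqslant3$.

Suppose that some nonidentity element $\pi_1\in P$ is not a transposition. Then $\langle\pi_1\rangle$ has at most $r-2$ orbits. If $P$ has $s$ orbits, then at most $r-2-s$ further elements give a subgroup with the same orbits as $P$. So Proposition~\ref{PrpGeneral} applies with $s+j-1\leqslant r-2$. Otherwise $P$ is generated by one transposition, and Proposition~\ref{PrpTransposition} applies.

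\medskip\noindent\textbf{Case 2.} $r=2$.

Label $\Omega=\{1,2\}$. Let $H_\ell$ be the stabilizer of the string $1^\ell$, and let $\varphi\colon H_1\to H$ be the injective homomorphism $h\mapsto h|_1$. Then $H_{\ell+1}$ is the preimage of $H_\ell$ under $\varphi$, and $|H_\ell:H_{\ell+1}|\leqslant2$.

Let $m$ be least with $H_m=H_{m+1}$. Then $H$ is transitive on the $2^m$ strings of length $m$. Hence an element fixing such a string fixes both of its extensions by one letter. Passing to sections, we see that the same holds for longer strings. Thus every $h\in H_m$ fixes all strings beginning with $1^m$, which means that $\varphi^m$ sends $h$ to $1$. Therefore $H_m=1$ and $|H|=2^m$. We may assume that $m\geqslant3$, since Proposition~\ref{PrpGeneral} leaves only boundedly many smaller groups.

Let $a_1$ generate $H_{m-1}$ and put $a_{i+1}=a_i^\varphi$ for $i<m$. Then $a_i\in H_{m-i}\setminus H_{m-i+1}$, so $H_{m-i}=\langle a_1,\dots,a_i\rangle$ and $H$ is concentric. By Theorem~\ref{ThmMN} and~\eqref{EqnCount}, there are at most $2^{m^2/10+O(m)}$ possibilities for its commutator relations. There are at most $2^{2m}$ possibilities for the normal forms of the two sections of $a_m$. These data give a recursion for $(a_1,\dots,a_m)$: for $i<m$ we have $a_i|_1=a_{i+1}$, and $a_i|_2$ is given by~\eqref{EqnConjugate} with $x=a_m$. As a recursion has at most one solution, the upper bound follows.

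\medskip
For the lower bounds it suffices to consider index exactly $2^m$, where $m=\lfloor\log n\rfloor$. If $r=2$, then Lemma~\ref{LemOverlattice} and Proposition~\ref{PrpDistinct} give $2^{m^2/10-O(m)}$ overlattices with pairwise nonisomorphic vertex stabilizers.

If $r\geqslant3$, apply Lemma~\ref{LemOverlattice} to the elementary abelian $2$-group $H=\langle a_1,\dots,a_m\rangle$, with the shift $\varphi$ and arbitrary $\mu_3,\dots,\mu_r\in\GL_m(2)$. The matrices $\mu_j$ can be recovered from the resulting overlattice $G$ and its elements $a_1,\tau,\sigma_3,\dots,\sigma_r$. Here $a_1$ fixes the vertex $1$, and each of the other elements moves it to a neighbor. So a given $G$ arises from at most $2^m(2r\cdot2^m)^{r-1}$ tuples of matrices. Since $|\GL_m(2)|\geqslant2^{m^2-2}$, we obtain at least $2^{(r-2)m^2-O(m)}$ overlattices.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

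Our results count stabilizers in groups of automorphisms. The upper bounds therefore apply to full automorphism groups, but the lower bounds are proved here only for half-arc-transitive actions. Also, Theorem~\ref{ThmStabilizer} shows that vertex stabilizers are rare without describing their structure. In particular, we have not settled the question of Spiga, recorded in~\cite{PTV}, of whether their exponent is bounded in terms of the valency.

The lattice in~\cite[Theorem~0.2]{Lim} with $p=2$ is the case $H=\C_2$ and $r=2$ of Lemma~\ref{LemOverlattice}, so it contains $\Lambda_2$ with index $2$. The arXiv version of that theorem states a lower bound with leading constant $1/2$. Theorem~\ref{ThmFree} shows that, for $p=2$, this constant can be at most $1/10$.

For $r\geqslant3$, the exponent in Theorem~\ref{ThmFree} is attained by elementary abelian stabilizers and reflects the number of ways to glue them. For $r=2$ it reflects the number of isomorphism types of the stabilizers themselves. Theorem~\ref{ThmLattice} shows that the corresponding ratio is bounded for every uniform lattice, which leads to the following problem.

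\begin{problem}
Let $u_\Lambda(n)$ be the number of overlattices of index at most $n$ of a uniform tree lattice $\Lambda$, with or without inversions. Does $\log u_\Lambda(n)/\log^2n$ converge? If so, determine the limit from the quotient graph of groups.
\end{problem}

\end{document}
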